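\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\begin{document}

{\bf \large Syzygies for any number of bodies.}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.}
Montgomery proved that three gravitating bodies with zero angular momentum and negative energy must line up, with one exception. We extend his theorem to $N$ bodies in the plane, whenever the three heaviest carry nearly all of the mass: some three bodies line up within a bounded time, and a solution for which this never happens begins and ends in total collision. For all masses and all angular momenta we show that unbounded solutions of negative energy, and non-collision singularities, have infinitely many such alignments.}

\vskip .3cm

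We work with the Newtonian $N$-body problem in the plane, $N\ge 3$, with positive masses and with the center of mass at rest at the origin. Write $H$ for the energy, $J$ for the angular momentum and $I$ for the moment of inertia. By a \emph{syzygy} we mean an instant at which some three of the bodies lie on a line.

\begin{thm}\label{thm:main}
For every $N$ there is an $\epsilon_N>0$ with the following property. Suppose that the three heaviest bodies carry at least the fraction $1-\epsilon_N$ of the total mass. Then a solution with $J=0$ and $H<0$ has a syzygy in every time interval of length $C|H|^{-3/2}$ on which it is defined, where $C$ depends only on the masses. If it has no syzygy at all, then it begins and ends in total collision.
\end{thm}

Solutions are taken on their maximal collision-free interval. In the last sentence, following \cite{Mont07}, a collision which is not total is counted as a syzygy. Nothing is assumed about the ratios among the three heavy masses or among the light ones. So the theorem covers a single, double or triple star with any number of sufficiently light planets.

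Both the exception and the hypothesis $J=0$ are needed. Put equal planets at the vertices of a regular polygon with an odd number of sides, and a sun at its center. This is a central configuration with no three bodies on a line. Released from rest, it gives a syzygy-free solution running from total collision to total collision. Rotated rigidly, it gives one with $J\neq0$ which lasts forever.

Unbounded solutions need no hypothesis on the masses or on $J$.

\begin{thm}\label{thm:unbounded}
Let $N$, the masses and the angular momentum be arbitrary.

(a) There is a $C$, depending only on the masses, such that a solution with $H<0$ which is defined and free of syzygies for $|t-t_*|\le C|H|^{-3/2}$ satisfies $I(t_*)\le C|H|^{-2}$. In particular, a negative energy solution which is unbounded on $[0,\infty)$ has infinitely many syzygies.

(b) A solution of any energy which is free of syzygies on $[0,b)$, $b<\infty$, has limiting positions as $t\to b$. In particular, every non-collision singularity is preceded by infinitely many syzygies.
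\end{thm}

Part (a) treats escape and oscillatory solutions together. The singularities in part (b) do occur in the plane \cite{Gerver,Xue}.

For three bodies with $J=0$, Montgomery found syzygies in the bounded solutions which avoid triple collision \cite{Mont02}, and then in every negative energy solution other than Lagrange's \cite{Mont07}. Another proof of the bounded case is in \cite{Fujiwara}. Tsygvintsev \cite{Tsy} gave a matrix proof with an explicit time bound. Montgomery later treated bounded solutions of $d+1$ bodies in $\R^d$ \cite{Mont19}. In all of this work the configuration is a single simplex. We know of no earlier theorem of this kind for four or more bodies in the plane.

Most of \cite{Mont07} is spent on unbounded solutions. It records a suggestion of Moeckel, Chenciner and others that a bound pair ought to sweep past the direction of the distant body, and it anticipates a proof along these lines valid for $J\ne0$. Theorem \ref{thm:unbounded} supplies such a proof, for every $N$.

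We expect Theorem \ref{thm:main} to hold for all masses, but we have not been able to prove this. Our $\epsilon_N$ comes from a compactness argument and is not explicit.

\medskip
{\bf Motivation.}
The aim behind \cite{Mont07} is to code solutions by their syzygies. For $N$ bodies the natural letter records which triple lines up and which of its members is in the middle. Before asking which words occur, one has to know that solutions write words at all.

The three-body proofs use the fact that the configuration is a square matrix, and derive a differential inequality for a multiple of its determinant. With more bodies a term of the wrong sign appears; see (\ref{eqn:riccati}) below. We get around it by rescaling. A long stretch without syzygies has a limit which is defined for all time, and a distant body gives that limit a fixed direction which it may not cross. The scheme of deducing uniform estimates from the non-existence of such limits, by way of a doubling lemma, is that of Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

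\medskip
{\bf Proof.}

The equations are
$$\ddot q_i=\sum_{j\ne i}m_j\frac{q_j-q_i}{r_{ij}^3},\qquad r_{ij}=|q_i-q_j|.$$
Set
$$K=\tfrac12\sum m_i|\dot q_i|^2,\quad U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\quad I=\sum m_i|q_i|^2,\quad J=\sum m_i\,q_i\wedge\dot q_i.$$
Then $H=K-U$ and $\ddot I=4H+2U$. For $\lambda>0$ the scaling
\begin{equation}\label{eqn:scale}
q(t)\mapsto\lambda\, q(\lambda^{-3/2}t)
\end{equation}
takes solutions to solutions. It divides $K$, $U$ and $H$ by $\lambda$, multiplies $I$ by $\lambda^2$, and preserves the condition $J=0$.

Call a motion \emph{orderly} on an interval if no triangle takes both orientations there. That is, each function $(q_j-q_i)\wedge(q_k-q_i)$ is $\ge0$ throughout the interval or $\le0$ throughout. A motion without syzygies is orderly. The point of the weaker notion is that it passes to limits.

\begin{lemma}\label{lem:direction}
Let $x_1,\dots,x_p$, $p\ge2$, be a collision-free solution defined for all time. Its masses are positive, except that the last may be zero.

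(a) For every unit vector $e$, one of the functions $e\wedge(x_i-x_j)$ takes both signs.

(b) Take a sequence of orderly motions of $p+1$ points, with uniformly bounded speeds, on intervals exhausting $\R$. If the first $p$ points converge locally uniformly to $x_1,\dots,x_p$, then the position of the last point at time $0$ stays bounded.
\end{lemma}

{\bf Proof of Lemma.}
(a) This is the classical argument that motions on a line must collide. Suppose the assertion fails, and put $y_i=e\wedge x_i$. Then there are fixed indices $a,b$ with $y_b\le y_i\le y_a$ for all $i$ and all $t$. Since
$$\ddot y_i=\sum_{j\ne i} m_j\,\frac{y_j-y_i}{|x_j-x_i|^3},$$
we have $\ddot y_a\le0\le\ddot y_b$. So $y_a-y_b$ is concave and nonnegative on $\R$, hence constant, and $\ddot y_a=\ddot y_b=0$. As $m_1>0$, this forces $y_a=y_1=y_b$.

Thus at each instant the bodies lie on a line parallel to $e$. They do not collide, so the numbers $e\cdot x_i$ keep a strict order. The same argument shows that these numbers are all equal, a contradiction.

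(b) Otherwise, along a subsequence, $R=|q_{p+1}(0)|\to\infty$ and $q_{p+1}/R$ converges locally uniformly to a constant unit vector $e$. Then
$$R^{-1}(q_{p+1}-q_j)\wedge(q_i-q_j)\to e\wedge(x_i-x_j).$$
The left side does not take both signs, so neither does the right. This contradicts (a). QED

\medskip
{\bf The unbounded case.}

Here we prove Theorem \ref{thm:unbounded}. The masses are fixed and $J$ is arbitrary.

\begin{lemma}\label{lem:compact}
There are constants $L,C_0$ such that $I(0)\le C_0$ for every solution which is orderly on $[-L,L]$ and satisfies $H\le1$, $U(0)=1$ and $U\le2$ there.
\end{lemma}

{\bf Proof of Lemma.}
Otherwise there is a sequence of such solutions on $[-n,n]$ with $I(0)\to\infty$. Their speeds are bounded, since $K\le3$, and their mutual distances are bounded below. Because $U(0)=1$, we may pass to a subsequence and relabel so that $r_{12}(0)$ is bounded.

Move the origin to $q_1(0)$. Along a further subsequence each $|q_i(0)|$ is bounded or tends to infinity. Call the body \emph{near} or \emph{far} accordingly. The pull of the far bodies on the near ones tends to zero locally uniformly. By Arzel\`a--Ascoli, the near bodies subconverge to a collision-free solution defined for all time. There are at least two near bodies, and there is a far one because $I(0)\to\infty$. This contradicts Lemma \ref{lem:direction}(b). QED

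\smallskip
For a solution on an open interval, let $d(t)\in(0,\infty]$ be the distance from $t$ to the ends of the interval. The following is the doubling lemma of \cite{PQS} in our setting.

\begin{lemma}\label{lem:double}
Let $L>0$ and suppose $U(t_0)^{3/2}d(t_0)>2L$. Then there is a $t_1$ with $|t_1-t_0|\le 2L\,U(t_0)^{-3/2}$ and $U(t_1)\ge U(t_0)$, such that the window $|t-t_1|\le L\,U(t_1)^{-3/2}$ lies in the interval and $U\le2U(t_1)$ on this window.
\end{lemma}

{\bf Proof of Lemma.}
If $t_0$ will not serve, jump to a point of its window at which $U>2U(t_0)$, and repeat. After $k$ jumps the window has half-length at most $2^{-k}L\,U(t_0)^{-3/2}$. So all the windows lie in the compact interval $|t-t_0|\le2L\,U(t_0)^{-3/2}$. There $U$ is bounded, so the process stops. QED

\smallskip
Now let a solution be orderly on an open interval, and take $L,C_0$ from Lemma \ref{lem:compact}. Suppose $U(t_0)^{3/2}d(t_0)>2L$ and $H\le U(t_0)$. Translate the time $t_1$ of Lemma \ref{lem:double} to $0$ and apply (\ref{eqn:scale}) with $\lambda=U(t_1)$. Lemma \ref{lem:compact} then applies, and gives
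\begin{equation}\label{eqn:small}
I(t_1)\le C_0\,U(t_0)^{-2}\quad\hbox{for some $t_1$ with}\quad |t_1-t_0|\le2L\,U(t_0)^{-3/2}.
\end{equation}

{\bf Proving part (a).}
Suppose more generally that $H\le0$ and that $U\ge c>0$ on the interval, where $c\ge|H|$. When $H<0$ we may take $c=|H|$. Scale so that $c=1$.

Let the solution be orderly for $|t-t_*|<6L$. Apply (\ref{eqn:small}) at $t_0=t_*\pm3L$. We obtain two times, one on each side of $t_*$ and within $5L$ of it, at which $I\le C_0$. Since $\ddot I=4H+2U\ge-2$, the function $I(t)+(t-t_*)^2$ is convex. Hence $I(t_*)\le C_0+25L^2$. Undoing the scaling proves (a).

We record for later use what the argument shows when $H=0$ is allowed:
\begin{equation}\label{eqn:bounded}
\hbox{an orderly solution on $[0,\infty)$ with $H\le0$ and $\inf U>0$ is bounded.}
\end{equation}

{\bf Proving part (b).}
If $U(t)^{3/2}(b-t)$ is bounded as $t\to b$, then the speeds are $O((b-t)^{-1/3})$. They are integrable, so the positions converge.

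Otherwise there are times $t_0\to b$ at which $U(t_0)^{3/2}(b-t_0)\to\infty$. Then $U(t_0)\to\infty$, and (\ref{eqn:small}) gives times $t_1\to b$ with $I(t_1)\to0$. But $I-2Ht^2$ is convex, so $I$ has a limit in $[0,\infty]$ as $t\to b$. The limit must be $0$, and all the bodies tend to the origin.

QED (for Theorem \ref{thm:unbounded}.)

\medskip
{\bf The bounded case.}

Call a vector of two or more positive masses \emph{bad} if it admits an orderly solution, defined for all time, with
$$J=0,\qquad H\le0,\qquad \sup U<\infty .$$
Otherwise call it \emph{good}. Multiplying masses, lengths and times by a common factor preserves Newton's equations, so only the mass ratios matter. Theorem \ref{thm:main} follows from the next three statements.

\begin{lemma}\label{lem:good}
For good masses there is an $L'$ such that every solution with $J=0$ and $H\le0$ which is orderly on an open interval satisfies $U(t)^{3/2}d(t)\le2L'$ there.
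\end{lemma}

\begin{lemma}\label{lem:three}
Every vector of two or three masses is good.
\end{lemma}

\begin{prop}\label{prop:light}
Suppose that a sequence of bad vectors of $N$ masses converges to $(\bar m_1,\dots,\bar m_k,0,\dots,0)$, where $1\le k\le N$ and the $\bar m_i$ are positive. Then $k\ge2$ and $(\bar m_1,\dots,\bar m_k)$ is bad.
\end{prop}

We first deduce the theorem. Normalize the total mass to be $1$. If there were bad vectors in which the three heaviest bodies carry a fraction of the mass tending to $1$, a subsequence would converge to a vector with at most three positive entries. Proposition \ref{prop:light} and Lemma \ref{lem:three} forbid this. So for some $\epsilon_N>0$ all the masses of the theorem are good.

When $H<0$ we have $U\ge|H|$. By Lemma \ref{lem:good}, an interval without syzygies then has length at most $4L'|H|^{-3/2}$. Thus a solution with no syzygy has a finite lifetime. By Theorem \ref{thm:unbounded}(b) and time reversal, it has limiting positions at both ends. Each limit is a collision, since the solution is maximal. Each is total, since any other collision counts as a syzygy.

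QED (for Theorem \ref{thm:main}, given the three statements.)

\smallskip
{\bf Proving Lemma \ref{lem:good}.}
Suppose that for every $n$ there were an orderly solution on $[-n,n]$ with $J=0$, $H\le0$, $U(0)=1$ and $U\le2$. By Lemma \ref{lem:compact} their initial positions are bounded. Their speeds are bounded, and their mutual distances are bounded below. A subsequence would converge to a solution showing that the masses are bad.

So for some $L'$ there is no such solution on $[-L',L']$. If $U(t_0)^{3/2}d(t_0)>2L'$ at some time, Lemma \ref{lem:double} and the scaling (\ref{eqn:scale}) would produce one. QED

\smallskip
{\bf Proving Lemma \ref{lem:three}.}
We use the matrix form of Newton's equations \cite{AC}. The computation is done for all $N$, since it also says something about arbitrary masses. For $N=3$ it reduces to the Riccati equation used in \cite{Tsy}.

Let $E=\{u\in\R^N:\sum m_iu_i=0\}$, with inner product $\langle u,v\rangle=\sum m_iu_iv_i$. Define $e_{ij}\in E$ by $\langle e_{ij},u\rangle=u_i-u_j$. The abscissas and the ordinates of the bodies are two vectors $x,y\in E$. In an orthonormal basis of $E$, let $X$ be the matrix with columns $x,y$. Then
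$$\ddot X=-AX,\qquad A=\sum_{i<j}m_im_jr_{ij}^{-3}\,e_{ij}e_{ij}^T,$$
and $J=0$ says that $X^T\dot X$ is symmetric.

If the bodies are not all on one line, let $\Pi$ be the orthogonal projection of $E$ onto the plane spanned by $x$ and $y$. It depends only on the configuration up to affine maps. The next proposition says that when $J=0$ this affine shape cannot stay nearly constant.

\begin{prop}\label{prop:affine}
Let the masses be arbitrary. Let $\Pi_0$ be the orthogonal projection of $E$ onto a fixed plane, and let $0\le\theta<1/\sqrt2$. There is no solution with $J=0$, defined for all time, for which $X$ always has rank two and
\begin{equation}\label{eqn:affine}
|(\Pi(t)-\Pi_0)e_{ij}|\le\theta\,|\Pi_0e_{ij}|\qquad\hbox{for all $i,j$ and $t$.}
\end{equation}
\end{prop}

{\bf Proof of Proposition.}
Put $Y=\dot X(X^TX)^{-1}X^T$, $S=\Pi Y$ and $B=(1-\Pi)Y$. Since $J=0$, the matrix $S$ is symmetric. Differentiating,
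$$\dot Y=-A\Pi-Y^2+YY^T(1-\Pi)=-A\Pi-S^2+BB^T+(SB^T-BS).$$
The last term is antisymmetric. So, with $Q=2\Pi_0-1$ and $F=\tr(QY)$,
\begin{equation}\label{eqn:riccati}
\dot F=-\tr(QA\Pi)-\tr(QS^2)+\tr(QBB^T).
\end{equation}
(With the identity in place of $Q$, the last term would have the wrong sign. It is absent when $N=3$.)

By (\ref{eqn:affine}),
$$\langle\Pi e_{ij},Qe_{ij}\rangle=|\Pi_0e_{ij}|^2-|(\Pi-\Pi_0)e_{ij}|^2\ge(1-\theta^2)|\Pi_0e_{ij}|^2 .$$
Hence $\tr(QA\Pi)>0$.

Next, $\sum m_im_je_{ij}e_{ij}^T$ is the total mass times the identity. Squaring and summing (\ref{eqn:affine}) therefore gives $\tr(\Pi-\Pi_0)^2\le2\theta^2$. The nonzero eigenvalues of a difference of two orthogonal projections of equal rank come in opposite pairs, so $\|\Pi-\Pi_0\|\le\theta$. Put $\kappa=1-2\theta^2>0$. It follows that $\langle Qu,u\rangle\ge\kappa|u|^2$ on the image of $\Pi$, and $\langle Qu,u\rangle\le-\kappa|u|^2$ on its kernel.

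Finally $F^2\le2\tr(YY^T)$, because $Q$ is orthogonal and $Y$ has rank at most two. So (\ref{eqn:riccati}) yields
$$\dot F<-\kappa\tr(YY^T)\le-\tfrac{\kappa}{2}F^2 .$$
Such an $F$ is nonzero at some time. It then blows up in finite time, forward if it is negative and backward if it is positive. QED

\smallskip
Now take an orderly three-body solution with $J=0$, defined for all time. Here $E$ is a plane, so (\ref{eqn:affine}) holds with $\Pi_0=1$ and $\theta=0$ whenever $X$ is invertible. Hence $\det X(t_0)=0$ for some $t_0$. Rotate the axes so that $y(t_0)=0$; then $x(t_0)\ne0$.

The condition $J=0$ makes $\dot y(t_0)$ orthogonal to $x(t_0)$. On the other hand $\det X$ is a multiple of the signed area of the triangle, so it does not change sign. Its derivative at $t_0$ therefore vanishes, which makes $\dot y(t_0)$ parallel to $x(t_0)$. So $\dot y(t_0)=0$, and $y\equiv0$. This contradicts Lemma \ref{lem:direction}(a).

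Two bodies with $J=0$ move on a fixed line, and Lemma \ref{lem:direction}(a) applies again. QED (for Lemma \ref{lem:three}.)

\medskip
{\bf Proving Proposition \ref{prop:light}.}

For each term of the sequence take a solution which shows it to be bad. We suppress the index $n$ of the sequence, and pass to subsequences freely.

The energy gives no uniform bound on the speed of a light body, so we normalize by a different quantity:
$$\Lambda=\sup_{t}\ \max\Big\{\max_i|\dot q_i|^2,\ \max_{i\ne j}\frac{m_i+m_j}{r_{ij}}\Big\}.$$
For each solution $\Lambda$ is finite, since $K\le U$ and $U$ is bounded. The scaling (\ref{eqn:scale}) divides $\Lambda$ by $\lambda$, so we may assume $\Lambda=1$. Then for all time
\begin{equation}\label{eqn:normal}
|\dot q_i|\le1,\qquad r_{ij}\ge m_i+m_j .
\end{equation}
We may also assume that the masses are in a fixed order of size, that their ratios converge in $[0,\infty]$, and that each of the numbers
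$$\eta_{ij}=\sup_t\frac{m_i+m_j}{r_{ij}}$$
converges. Call the pair $ij$ \emph{strong} if the limit of $\eta_{ij}$ is positive. Pairs which are not strong do not deflect each other in the limit. This is Lemma \ref{lem:weak} of the appendix.

\smallskip
{\bf Step 1: There is a strong pair.}
Suppose not. By Lemma \ref{lem:weak}(b), each $\dot q_i$ converges uniformly on $\R$ to a constant $w_i$. Since $\Lambda=1$, some $w_i$ has length $1$. The total momentum is zero, so $\sum_{i\le k}\bar m_iw_i=0$. Hence $w_i\ne w_j$ for some pair.

Fix one solution far out in the sequence. Along it $\dot q_i-\dot q_j$ stays in a closed disc which misses the origin. So $r_{ij}\to\infty$ as $t\to\infty$, and $U\ge K$ is bounded below by a positive constant. This contradicts (\ref{eqn:bounded}).

\smallskip
{\bf Step 2: The limit near the lightest strong pair.}
Among the strong pairs choose one, $ab$, whose heavier member $a$ is as light as possible. Put $\epsilon=m_a$. Choose times $t_n$ at which $r_{ab}/\epsilon$ is bounded, and set
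$$x_i(s)=\frac{q_i(t_n+\epsilon s)-q_a(t_n)}{\epsilon},\qquad \mu_i=\frac{m_i}{\epsilon}.$$
This is an orderly solution for the masses $\mu_i$, and $\mu_a=1$. Its total momentum is zero, so its angular momentum is zero about any point. Its energy is $\le0$. The numbers $\eta_{ij}$ are unchanged, and (\ref{eqn:normal}) becomes
\begin{equation}\label{eqn:normal2}
|\dot x_i|\le1,\qquad|x_i-x_j|\ge\mu_i+\mu_j .
\end{equation}

Call body $i$ near or far according as $|x_i(0)|$ is bounded or tends to infinity. The bodies $a$ and $b$ are near. By (\ref{eqn:normal2}) the masses $\mu_i$ of the near bodies are bounded, and so they converge. Call a near body \emph{massive} if $\lim\mu_i>0$, and a \emph{test body} if $\lim\mu_i=0$. We take the limit in three stages.

First, the acceleration of a near body $i$ due to a far body $l$ is
$$\frac{\mu_l}{|x_l-x_i|^2}\le\frac1{|x_l-x_i|},$$
which tends to zero locally uniformly.

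Second, by (\ref{eqn:normal2}) each massive body stays at distance at least some $c>0$ from every other body. So the pull of the test bodies on it tends to zero. The massive bodies therefore converge in $C^1_{\rm loc}$ to a collision-free solution $\bar x_j$, defined for all time, with masses $\bar\mu_j=\lim\mu_j$.

Third, the acceleration of a test body due to the massive and the far bodies is $f(s,x_i)+o(1)$, locally uniformly, where
$$f(s,x)=\sum_{j\ \rm massive}\bar\mu_j\,\frac{\bar x_j(s)-x}{\max(|\bar x_j(s)-x|,\,c/2)^3}.$$
This field is Lipschitz in $x$. By the choice of $ab$, no pair of test bodies is strong. Lemma \ref{lem:weak}(a) and a diagonal argument show that each test body converges in $C^1_{\rm loc}$ to a solution $\bar x_i$ of $\ddot x=f(s,x)$. This limit stays at distance at least $c$ from the massive bodies. So it is the motion of a body of mass zero in their Newtonian field.

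Now take the massive bodies, together with $b$ if $b$ is a test body. They number at least two, and their limit is a solution of the kind considered in Lemma \ref{lem:direction}. By part (b) of that lemma, \emph{there are no far bodies}. In particular $m_1/\epsilon$ is bounded, so $\epsilon$ has a positive limit. The massive bodies are thus exactly $1,\dots,k$, and $(\bar\mu_1,\dots,\bar\mu_k)$ is proportional to $(\bar m_1,\dots,\bar m_k)$.

\smallskip
{\bf Step 3: The angular momentum.}
Suppose $k\ge2$. At $s=0$ the test bodies have bounded positions and velocities, and masses tending to zero. By (\ref{eqn:normal2}),
$$\frac{\mu_i\mu_j}{|x_i-x_j|}\le\min(\mu_i,\mu_j).$$
So their contributions to the momentum, the angular momentum and the energy all tend to zero. The limit $(\bar x_1,\dots,\bar x_k)$ therefore has zero momentum, $J=0$ and $H\le0$. It is orderly, and its potential is bounded by (\ref{eqn:normal2}). Hence $(\bar m_1,\dots,\bar m_k)$ is bad.

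It remains to exclude $k=1$. In that case $a=1$ and $x_1(0)=0$. Since the total momentum vanishes, $\bar x_1\equiv0$. Every other $\bar x_i$ is a Kepler orbit about the origin, defined for all time. By Lemma \ref{lem:direction}(a) it is not radial. So $j_i=\bar x_i\wedge\dot{\bar x}_i$ is a nonzero constant, and the polar angle of $\bar x_i$ sweeps monotonically through more than $\pi$.

If $j_i$ and $j_l$ had opposite signs, the angle from $\bar x_i$ to $\bar x_l$ would sweep through more than $2\pi$. The triangle $1,i,l$ would then take both orientations, which is impossible for a limit of orderly motions. So all the $j_i$ have one sign. Far out in the sequence, every term of
$$\sum_{i\ge2}\mu_i\,x_i(0)\wedge\dot x_i(0)$$
has this sign. But $x_1(0)=0$, so this sum is the total angular momentum, which is zero.

QED (for the proposition.)

\medskip
{\bf Discussion. Open questions.}

Are there any bad masses? We conjecture that there are none, in which case Theorem \ref{thm:main} holds for all masses. Proposition \ref{prop:light} shows that the good masses form an open set, and that a good vector stays good when sufficiently light bodies are added. For four bodies of total mass $1$, any bad vectors are confined to a compact subset of the open simplex. A counterexample of negative energy would have to be bounded, by (\ref{eqn:bounded}). By Proposition \ref{prop:affine} its affine shape could not stay nearly constant. What is missing is an argument for shapes which range widely without any triangle turning over.

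For three bodies the only exception is Lagrange's homothetic solution \cite{Mont07}. Are the exceptions in Theorem \ref{thm:main} all homothetic? For $N\ge4$ we have not excluded a syzygy-free solution which leaves one central configuration and collapses to another.

In space one would ask that some four of the $N$ bodies become coplanar, as happens in \cite{Mont19} for $N=4$. Our proof does not carry over. A distant body fixes only one direction, and in space a bound triangle can turn about that direction without ever containing it.

Finally, our theorems show that syzygy sequences exist, but say nothing about which ones occur. For three nearly equal masses and small nonzero angular momentum, Moeckel and Montgomery \cite{MM} realized all the reduced sequences. We have not addressed that question here.

\section*{Appendix: Weak encounters.}

Bodies with small masses may still come very close to each other, and the forces between them need not be small. The following lemma says that this does no harm as long as their escape speeds tend to zero. No assumption is made on the mass ratios.

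\begin{lemma}\label{lem:weak}
For each $n$ let $x_1,\dots,x_p$ be planar curves which never collide, have speeds at most $1$, and satisfy
$$\ddot x_i=f(t,x_i)+g_i(t)+\sum_{j\ne i}\mu_j\frac{x_j-x_i}{|x_j-x_i|^3}.$$
The curves, the $g_i$ and the masses $\mu_j>0$ depend on $n$, while $f$ does not. Suppose that $(\mu_i+\mu_j)/|x_i-x_j|\le\eta$ for all $t$ and all $i\ne j$, where $\eta=\eta_n\to0$.

(a) Let $t$ range over a compact interval. Suppose that the curves are uniformly bounded, that $f$ is continuous and Lipschitz in $x$, and that $g_i\to0$ uniformly. Then along a subsequence each $x_i$ converges in $C^1$ to a solution of $\ddot x=f(t,x)$.

(b) Let $t$ range over $\R$, and suppose $f=0$ and $g_i=0$. Then along a subsequence each $\dot x_i$ converges uniformly on $\R$ to a constant.
\end{lemma}

We use two bounds on the acceleration of body $i$ due to body $j$. Wherever $|x_i-x_j|\ge\delta$,
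\begin{equation}\label{eqn:apart}
\frac{\mu_j}{|x_i-x_j|^2}\le\frac\eta\delta .
\end{equation}
Suppose instead that on some interval the component $\sigma$ of $x_i-x_j$ along a fixed unit vector satisfies $\dot\sigma\ge\delta$. Since $|x_i-x_j|\ge\max(|\sigma|,\mu_j/\eta)$, the integral over that interval obeys
\begin{equation}\label{eqn:flyby}
\int\frac{\mu_j\,dt}{|x_i-x_j|^2}\le\frac1\delta\int_{\R}\frac{\mu_j\,d\sigma}{\max(|\sigma|,\mu_j/\eta)^2}=\frac{4\eta}{\delta}.
\end{equation}

\smallskip
{\bf Proof of (a).}
Consider all choices of a subsequence and of convergent times $t_n$ for which the states $(x_i,\dot x_i)(t_n)$ converge. Make a choice for which the number of distinct limiting states is as large as possible. Put two bodies in the same group when their limits agree. Let $\bar x_\alpha$ be the solution of $\ddot x=f(t,x)$ which has the limiting state of group $\alpha$ at time $\lim t_n$.

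Distinct solutions have distinct states at every time. By compactness there are a $\delta>0$ and a finite partition of the time interval with the following property. On each piece, and for each $\alpha\ne\beta$, either $|\bar x_\alpha-\bar x_\beta|\ge3\delta$ throughout, or a fixed component of $\dot{\bar x}_\alpha-\dot{\bar x}_\beta$ is at least $3\delta$ throughout.

Let $T_n$ be the largest interval containing $t_n$ on which every body is within $\delta$ of its $\bar x_\alpha$, both in position and in velocity. By (\ref{eqn:apart}) and (\ref{eqn:flyby}), the accelerations due to bodies of other groups tend to zero in $L^1(T_n)$.

The states of two bodies of the same group differ by $o(1)$, uniformly on $T_n$. Otherwise there would be a subsequence, and times in $T_n$, at which the states converge and one group has two different limits. Different groups remain at least $\delta$ apart in phase space, so there would be more distinct limits than our choice allows.

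The forces within a group cancel in the equation for its center of mass $c_\alpha$. Hence $\ddot c_\alpha-f(t,c_\alpha)\to0$ in $L^1(T_n)$. By Gronwall's inequality $c_\alpha-\bar x_\alpha\to0$ in $C^1(T_n)$, and so the same holds for every body of the group. For large $n$ the tolerance $\delta$ is therefore never reached, and $T_n$ is the whole interval.

\smallskip
{\bf Proof of (b).}
Choose a subsequence and times $t_n\in\R$ so that the velocities $\dot x_i(t_n)$ have limits $w_i$, and so that the number of distinct limits is as large as possible. Group the bodies by their limits. Take $\delta>0$ at most a third of the distance between any two distinct $w_i$. Let $T_n$ be the largest interval containing $t_n$ on which $|\dot x_i-w_i|\le\delta$ for all $i$.

For bodies of different groups, (\ref{eqn:flyby}) holds on all of $T_n$, however long it is. So the velocity of the center of mass of each group changes by $O(\eta)$ on $T_n$. As in (a), our choice forces the velocities within a group to differ by $o(1)$, uniformly on $T_n$. Hence $\dot x_i\to w_i$ uniformly on $T_n$, and $T_n=\R$ for large $n$.

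QED

\end{document}
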